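\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\out}{\mathrm{out}}
\newcommand{\tOh}{\widetilde{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\En}{\mathsf{E}}

\title{Top-$k$-Convolution and Output-Sensitive Subset Sum\\ with Exponent $7/6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a set $X$ of $n$ positive integers and a target $t$, let $\cS(X,t)$ be the set of subset sums of $X$ that do not exceed $t$, and let $s$ be its size. The fastest known output-sensitive algorithms list this set in time $\tOh(s^{4/3})$ (Bringmann and Nakos) or $\tOh(s\sqrt n)$ (Bringmann, Fischer, and Nakos). We improve both bounds with a deterministic algorithm that runs in time $\tOh(\min\{s^{7/6},\, s\, n^{1/3}\})$.

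The gain comes from \emph{top-$k$-convolution}, which asks for the first $k$ terms of the product of two sparse polynomials with non-negative coefficients. We lower its complexity from $\tOh(k^{4/3})$ to $\tOh(k^{7/6})$. The algorithm splits the relevant pairs of terms into dyadic rectangles and runs one sparse convolution per rectangle. The main step of the analysis shows that expensive rectangles force the input to have small additive energy, and hence the output to be large. We also prove that the exponent $1/3$ in the subroutine behind the bound $\tOh(s\,n^{1/3})$ is optimal for rectangle coverings.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Subset Sum}

An instance of \textsc{SubsetSum} consists of a target $t$ and a set $X \subseteq \{1,\ldots,t\}$ of size $n$, and asks whether $t$ is the sum of a subset of $X$. The standard pseudopolynomial algorithms answer this by listing the set $\cS(X,t)$ of all subset sums up to $t$. With $s = |\cS(X,t)|$, Bellman's dynamic program~\cite{Bel57} takes time $O(ns)$, and Bringmann's algorithm~\cite{Bri17} takes time\footnote{As in~\cite{BN20,Chan26}, $\tOh(\cdot)$ suppresses factors that are polylogarithmic in its argument and in the numbers of the input, such as the target $t$ or the universe size $u$.} $\tOh(t)$. Since $s$ may be far below $t$, Bringmann and Nakos proposed to measure the running time against $s$ alone.

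\begin{question}[\cite{BN20}] \label{q:main}
Can $\cS(X,t)$ be listed in time $\tOh(s)$?
\end{question}

They obtained time $\tOh(s^{4/3})$. Bringmann, Fischer, and Nakos~\cite{BFN25} later obtained $\tOh(s\sqrt n)$, with logarithmic factors that do not depend on $t$, and asked for an improvement to $\tOh(s\,n^{1/3})$ or better. Chan~\cite{Chan26} derandomized both algorithms. Vaughn~\cite{Vau26} simplified the randomized ones and extended the bound $\tOh(s\sqrt n)$ to vectors of any fixed dimension. To our knowledge, neither exponent has been improved.

\subsection[Top-k-Convolution]{Top-\boldmath$k$-Convolution}

Both exponents come from one convolution problem. The convolution of vectors $f,g$ has entries $(f\star g)_z = \sum_{a+b=z} f_a g_b$. If $f,g$ are non-negative with supports $A,B$, then the support of $f \star g$ is the sumset $A+B$, and $f\star g$ can be computed in time $\tOh(|A+B|)$~\cite{CH02,BFN22}. In \emph{top-$k$-convolution} only the first $k$ non-zero entries are wanted. Up to a binary search, this is the same as asking for the entries in a prefix $\{0,\ldots,u\}$. Computing the full product is too slow, because $A+B$ can be quadratically larger than both the input and the part of $A+B$ inside the prefix.

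Let $\out$ denote the number of non-zero entries in the prefix. Bringmann and Nakos~\cite{BN20} gave algorithms that, apart from reading the input, take time $\tOh(\out^{4/3})$ and $\tOh(\sqrt{|A||B|\,\out})$. Fischer~\cite{Fis25} matched these bounds for sumsets of real numbers. These algorithms cover the pairs $(a,b)$ with $a+b \le u$ by rectangles and compute the full sumset of each rectangle. It is known that the total size of these sumsets, called the cost of the covering, must be $\Omega(\out^{1.047})$ on some instances~\cite{BN20}.

\subsection{Our Contribution}

We construct a rectangle covering of cost $\tOh(\out^{7/6})$, which halves the distance between the best known exponent and~$1$. The same covering has cost $\tOh(\out\cdot|B|^{1/3})$, and we show that no rectangle covering achieves a smaller power of $|B|$ in general. As consequences, top-$k$-convolution takes time $\tOh(k^{7/6})$ and \textsc{SubsetSum} takes time $\tOh(\min\{s^{7/6}, s\,n^{1/3}\})$, both deterministically. Up to factors polylogarithmic in $t$, this reaches the bound $\tOh(s\,n^{1/3})$ asked for in~\cite{BFN25}. Question~\ref{q:main} remains open.

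\section{Results and Techniques}

\subsection{Preliminaries}

Our notation follows~\cite{BN20}. We let $\mathbb N = \{0,1,\ldots\}$ and $[u] = \{0,\ldots,u\}$. Intervals are sets of integers, and logarithms are binary. We write $A \pm B = \{a\pm b \mid a\in A,\, b \in B\}$, and $\Sigma(Y)$ is the sum of the elements of $Y$. We work on the word RAM. Sets are given as sorted lists, and vectors as sorted lists of their non-zero entries, which are integers that fit into a word.

We use two known algorithmic results.

\begin{theorem}[\cite{BFN22}] \label{thm:sparse}
The convolution of non-negative integer vectors with supports $A$ and $B$ can be computed deterministically in time $\tOh(|A+B|)$.
\end{theorem}

\begin{theorem}[Witnesses, via \cite{AN96}] \label{thm:witness}
Given $A,B \subseteq [u]$, one can compute $A+B$, together with one representation $z=a+b$ of every $z \in A+B$, deterministically in time $\tOh(|A+B|)$.
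\end{theorem}

The second statement is the witness-finding method of Alon and Naor, run on top of Theorem~\ref{thm:sparse}. The method needs polylogarithmically many convolutions of non-negative vectors supported in $A$ and $B$. It is used in the same way in~\cite[Lemma~3.3]{Chan26}.

\subsubsection{Problem Definitions}

\begin{definition}[\textsc{SubsetSum}]
The input is $t$ and a non-empty set $X \subseteq [1,t]$ of size $n$. The output is $\cS(X,t) = \{\Sigma(Y) \mid Y \subseteq X\} \cap [t]$.
\end{definition}

\begin{definition}[Top-$k$-Convolution]
The input is $k\ge 1$ and non-negative vectors $f,g$. The output is the list of the first $k$ non-zero entries of $f \star g$ with their positions, or of all non-zero entries if there are fewer.
\end{definition}

\begin{definition}[Prefix-Restricted Sumset Computation and Convolution]
The input is $u$ and sets $A,B \subseteq [u]$ of sizes $n$ and $m$. The output is $(A+B)\cap[u]$, and its size is denoted by $\out$. In the convolution version, $A$ and $B$ are the supports of non-negative vectors $f$ and $g$, and the output includes $(f\star g)_z$ for every $z \in (A+B)\cap[u]$.
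\end{definition}

\subsubsection{Covering of Prefix-Restricted Sumsets}

\begin{definition}[\cite{BN20}]
A \textbf{rectangle} is a pair $(A',B')$ in which $A'$ is the intersection of $A$ with an interval and $B'$ is the intersection of $B$ with an interval. A family $\cC$ of rectangles is a \textbf{rectangle covering} of $(A,B,[u])$ if every $(a,b) \in A\times B$ with $a+b \le u$ lies in $A'\times B'$ for some $(A',B') \in \cC$. The covering is \textbf{unique} if each such pair lies in exactly one rectangle. Its \textbf{cost} is $\sum_{(A',B')\in\cC}|A'+B'|$.
\end{definition}

\begin{observation}[\cite{BN20}] \label{obs:cover}
Given a unique rectangle covering of cost $c$, prefix-restricted sumset computation (with witnesses) and prefix-restricted convolution take deterministic time $\tOh(c)$.
\end{observation}
\begin{proof}
Apply Theorem~\ref{thm:witness} or Theorem~\ref{thm:sparse} to each rectangle, merge the results, and drop the positions above $u$. By uniqueness, each product $f_ag_b$ with $a+b\le u$ is added once.
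\end{proof}

\subsection{Formal Statement of Results}

Our main theorem improves the covering of cost $\tOh(\out^{4/3})$ from~\cite{BN20}.

\begin{theorem}[Covering Construction, Section~\ref{sec:covering}] \label{thm:main}
Given $A,B\subseteq[u]$ of sizes $n,m$, one can deterministically compute in time $O((n+m)\log(u+2))$ a unique rectangle covering of $(A,B,[u])$ of cost
\[ \tOh\Big(\out\cdot\min\big\{\out^{1/6},\ n^{1/3},\ m^{1/3}\big\}\Big). \]
\end{theorem}

\begin{corollary}[Top-$k$-Convolution, Section~\ref{sec:topk}] \label{cor:topk}
Prefix-restricted sumset computation (with witnesses) and prefix-restricted convolution take deterministic time $\tOh(n+m+\out\cdot\min\{\out^{1/6},n^{1/3},m^{1/3}\})$. Top-$k$-convolution takes deterministic time $\tOh(k^{7/6})$.
\end{corollary}

\begin{theorem}[\textsc{SubsetSum}, Section~\ref{sec:subsetsum}] \label{thm:subsetsum}
The set $\cS(X,t)$ can be computed deterministically in time $\tOh(\min\{s^{7/6},\, s\,n^{1/3}\})$, where $s = |\cS(X,t)|$ and $n=|X|$.
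\end{theorem}

As a function of the size of the smaller input set, the overhead in Theorem~\ref{thm:main} has the optimal exponent. This holds already in a universe of polynomial size, where the factors hidden by $\tOh$ are polylogarithmic in $m$.

\begin{theorem}[Lower Bound on Rectangle Coverings, Section~\ref{sec:lower}] \label{thm:lower}
For every $\epsilon>0$ there are instances $(A,B,[u])$ with arbitrarily large $m=|B|\le|A|$ and with $u \le m^{O_\epsilon(1)}$ on which every rectangle covering has cost $\Omega(\out\cdot m^{1/3-\epsilon})$.
\end{theorem}

\subsection{Overview of Techniques}

\paragraph{The covering.}
We rewrite $a+b\le u$ as $a<u+1-b$ and group the pairs by the leading bits on which the two sides agree. This is a standard decomposition of a comparison. Vaughn~\cite{Vau26} applies it to the ranks of the elements to prove the bound $\tOh(\sqrt{nm\,\out})$. We apply it to their values. Then the rectangles fall into $O(\log u)$ \emph{staircases}. Within a staircase, all sums lie in one window $(u-w,u]$, and different rectangles are at distance at least $w$.

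\paragraph{Shifting witnesses.}
Choose one witness $(a,b)$ for each sum of a rectangle. If $d\ge0$ and $a-d \in A$, then $a+b-d$ belongs to the output. Shifts $d$ that are at least $w$ apart move the window to disjoint places, so they produce different outputs. This limits how much a side of an expensive rectangle can overlap with translates of $A$. The step is an injection in the style of Ruzsa's triangle inequality, and it rests on the inclusion $(A\cap(A+d))+B \subseteq A+B+d$, which is familiar from the work of Katz and Koester~\cite{KK10}.

\paragraph{From shifts to energy.}
The new idea is to use the shifting argument twice. A staircase is expensive when a typical sum $z$ has witnesses $(a_i,b_i)$ in many of its rectangles. The numbers $a_i$ are at least $w$ apart, so their differences are admissible shifts, and therefore the sets $a_i-A$ overlap little. Their union is then large, and every $d\ge0$ in this union again gives an output $z-d$. Counting these outputs bounds the additive energy of $A$ from above, and likewise that of $B$.

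To see where the exponent comes from, suppose that $|A|=|B|=n$, that both sets are evenly divided among the $q$ rectangles of a staircase, that each rectangle has about $\out$ sums, and that all elements occur in equally many witnesses. Our energy bound is then $O(n^3/q^2)$. On the other hand, about $n^2/2$ pairs have their sum in the output, which forces energy $\Omega(n^4/\out)$. Thus $nq^2 = O(\out)$. In the same situation, the use of Ruzsa's triangle inequality in~\cite{BN20} gives $n\sqrt q = O(\out)$. Since a rectangle has only $(n/q)^2$ pairs, we also have $n = \Omega(q\sqrt{\out})$, and so $q=O(\out^{1/6})$ in place of $q = O(\out^{1/3})$. The proof removes the regularity assumptions by dyadic pigeonholing.

\paragraph{Lower bound on rectangle coverings.}
We use the construction of~\cite{BN20}, whose core idea is credited there to Lovett. Our change is to replace its balanced binary code by a code over a large alphabet, which makes $B$ much smaller than $A$.

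\paragraph{Reduction from Subset Sum.}
The reduction contains no new idea. It is the recursion of~\cite{BFN25}, which builds on the color coding of~\cite{Bri17}, with the recursive targets of~\cite{Vau26} and the derandomization of~\cite{Chan26}. We include a proof because those papers state their results for particular subroutines.

\subsection{Organization}

Section~\ref{sec:topk} derives Corollary~\ref{cor:topk} from Theorem~\ref{thm:main}, which is proved in Section~\ref{sec:covering}. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:subsetsum} treats \textsc{SubsetSum}. Section~\ref{sec:conclusion} lists open problems.

\section[Top-k-Convolution]{Top-\boldmath$k$-Convolution} \label{sec:topk}

\begin{proof}[Proof of Corollary~\ref{cor:topk}]
The first statement combines Theorem~\ref{thm:main} with Observation~\ref{obs:cover}. For the second we use the binary search of~\cite{BN20}. If $a$ is not among the first $k$ positions in the support of $f$, then for every $b$ in the support of $g$ there are $k$ non-zero entries of $f\star g$ before position $a+b$. The same holds with $f$ and $g$ exchanged. Hence we may truncate $f$ and $g$ to supports $A,B$ of size at most $k$, which we assume to be non-empty.

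Let $N(u)=|(A+B)\cap[u]|$. To test whether $N(u)\le k$, run the prefix-restricted algorithm on $(A\cap[u],B\cap[u],u)$ for the $\tOh(k^{7/6})$ steps that suffice when $n,m,\out\le k$. If it halts we learn $N(u)$, and otherwise $N(u)>k$. Binary search finds the largest $u \le \max(A)+\max(B)$ with $N(u)\le k$. Since $N(0)\le 1$ and $N$ grows in steps of at most one, this $u$ exists and satisfies $N(u)=\min\{k,|A+B|\}$. One prefix-restricted convolution with bound $u$ gives the answer.
\end{proof}

\section[Construction of the Covering]{Construction of the \boldmath$\tOh(\out^{7/6})$-cost Covering} \label{sec:covering}

In this section we prove Theorem~\ref{thm:main}. We write $C=(A+B)\cap[u]$ and $N=|C|=\out$.

\subsection{An Additive Combinatorics Ingredient: Additive Energy}

For a finite set $U\subseteq\mathbb Z$, let $r_U(d)=|\{a\in U\mid a-d\in U\}|$. Note that $r_U(d)=r_U(-d)$. The \emph{additive energy} of $U$ is $\En(U)=\sum_{d \in \mathbb Z} r_U(d)^2$. The next inequality is standard, see~\cite[Section~2.3]{TV06}.

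\begin{lemma} \label{lem:cs}
If at least $p$ pairs $(a,b)\in U\times V$ have their sum in a set of size $N$, then
\[ p^2\le N\sqrt{\En(U)\,\En(V)}. \]
\end{lemma}
\begin{proof}
By Cauchy--Schwarz, the equation $a+b=a'+b'$ has at least $p^2/N$ solutions with $a,a'\in U$ and $b,b'\in V$. Grouping the solutions by $d=a-a'=b'-b$ shows that their number is $\sum_d r_U(d)r_V(d)\le\sqrt{\En(U)\En(V)}$.
\end{proof}

\subsection{Description of the Algorithm}

Let $h=\lceil\log(u+2)\rceil$. For $0\le\ell<h$ and $p\in\mathbb N$ define
\[
A_{\ell,p}=\big\{a\in A \;\big|\; \lfloor a/2^\ell\rfloor=2p\big\},\qquad
B_{\ell,p}=\big\{b\in B \;\big|\; \lfloor (u+1-b)/2^\ell\rfloor=2p+1\big\}.
\]
The covering consists of all rectangles $(A_{\ell,p},B_{\ell,p})$ with two non-empty sides, see Algorithm~\ref{alg:cover}. For each $\ell$ they are found by one simultaneous scan of $A$ and $B$, so the running time is $O((n+m)h)$. The algorithm needs no estimate of $\out$.

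\begin{algorithm}[ht]
\caption{Dyadic Covering} \label{alg:cover}
\begin{algorithmic}[1]
\Procedure{DyadicCovering}{$A,B,u$}
\State $\cC\leftarrow\emptyset$
\For{$\ell=0$ to $h-1$}
  \For{each $p$ with $A_{\ell,p}\ne\emptyset$ and $B_{\ell,p}\ne\emptyset$}
    \State Add $(A_{\ell,p},B_{\ell,p})$ to $\cC$
  \EndFor
\EndFor
\State \Return $\cC$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

\begin{definition}
A \textbf{staircase} of width $w\ge1$ is a sequence of pairs of non-empty sets $A^{(i)}\subseteq A$ and $B^{(i)}\subseteq B$, for $1\le i\le q$, such that:
\begin{enumerate}
\item[(S1)] $A^{(i)}+B^{(i)}\subseteq T:=(u-w,u]$ for all $i$.
\item[(S2)] $\min(A^{(j)})\ge\max(A^{(i)})+w$ and $\max(B^{(j)})\le\min(B^{(i)})-w$ for all $i<j$.
\end{enumerate}
Its cost is $\sum_i|A^{(i)}+B^{(i)}|$.
\end{definition}

\begin{claim} \label{cla:stair}
The family $\cC$ is a unique rectangle covering of $(A,B,[u])$, and it can be partitioned into at most $2h$ staircases.
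\end{claim}
\begin{proof}
Let $a \in A$, $b \in B$, and $\bar b=u+1-b$. Both $a$ and $\bar b$ are $h$-bit numbers. The pair $(a,b)$ lies in $A_{\ell,p}\times B_{\ell,p}$ if and only if the bits above position $\ell$ spell $p$ in both numbers, while bit $\ell$ is $0$ in $a$ and $1$ in $\bar b$. If $a+b\le u$, that is, if $a<\bar b$, then exactly one $(\ell,p)$ has this property.

Now fix $\ell$ and the parity of $p$, order the corresponding rectangles by increasing $p$, and put $w=2^{\ell+1}$. Inside a rectangle we have $1\le\bar b-a<w$, and $a+b=u+1-(\bar b-a)$, which gives (S1). If $p'\ge p+2$, then every element of $A_{\ell,p'}$ exceeds every element of $A_{\ell,p}$ by more than $3\cdot2^\ell\ge w$. The same holds for the numbers $\bar b$, which gives (S2).
\end{proof}

For the rest of the section, fix a staircase of width $w$ with $q\ge1$ rectangles, and let $M$ be its cost. Properties (S1) and (S2) imply
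\begin{equation} \label{eq:below}
A^{(i)}+B^{(j)}\subseteq C\qquad\text{for all } i\le j.
\end{equation}
For each $i$, choose a set $G_i\subseteq A^{(i)}\times B^{(i)}$ that contains exactly one pair with sum $z$ for every $z\in A^{(i)}+B^{(i)}$. We view $G=\bigcup_iG_i$ as a bipartite graph with sides $A^*=\bigcup_iA^{(i)}$ and $B^*=\bigcup_iB^{(i)}$, and $\deg(\cdot)$ denotes the degree in this graph. We have $|G|=M$ and
\begin{equation} \label{eq:sizes}
|A^{(i)}|,\ |B^{(i)}|\ \le\ |G_i|\ \le\ N.
\end{equation}
Exchanging $A$ and $B$ and reversing the order of the rectangles gives a staircase of $(B,A,[u])$. Hence every statement about $A^*$ below also holds for $B^*$.

Call a set \emph{separated} if any two distinct elements of it differ by at least $w$.

\begin{lemma}[Shifting] \label{lem:shift}
For every $i$ and every separated set $D\subseteq\mathbb N$,
\[ \sum_{a\in A^{(i)}}\deg(a)\cdot\big|\{d\in D\mid a-d\in A\}\big|\ \le\ N. \]
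\end{lemma}
\begin{proof}
The left side counts the triples $(a,b,d)$ with $(a,b)\in G_i$, $d\in D$, and $a-d\in A$. Map such a triple to $(a-d)+b$. This number lies in $A+B$ and is at most $u$, so it lies in $C$. It also lies in $T-d$, and the sets $T-d$ for $d \in D$ are pairwise disjoint. So the image determines $d$. It then determines $a+b$, and by the choice of $G_i$ it determines $(a,b)$. Thus the map is injective.
\end{proof}

The following lemma is the main step of the paper.

\begin{lemma}[Vertices of large degree have small energy] \label{lem:energy}
Let $\alpha>0$ and let $U\subseteq A^*$ satisfy $\deg(a)\ge\alpha$ for all $a\in U$. Then
\[ \En(U)\ \le\ \frac{8MN^2}{\alpha^3}. \]
\end{lemma}
\begin{proof}
For $z\in T$ let $P_z=\{a\mid(a,z-a)\in G\}$. This set has at most one element in each $A^{(i)}$, so it is separated by (S2). Each $a\in A^*$ lies in exactly $\deg(a)$ of the sets $P_z$, and $\sum_z|P_z|=M$. For $z\in T$ and $d\in\mathbb N$ define
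\[ \phi(z,d)=\big|\{a\in P_z\mid a-d\in U\}\big|. \]
We split $\mathbb N$ into the intervals $J_k=[kw,(k+1)w)$ for $k \in \mathbb N$, and put $N_k=|C\cap(T-J_k)|$. Since $T-J_k\subseteq(u-(k+2)w,\,u-kw]$, each integer lies in at most two of the sets $T-J_k$. Therefore
\begin{equation} \label{eq:windows}
\sum_kN_k\le2N.
\end{equation}

\begin{claim} \label{cla:first}
For every $k$ and every $d\in J_k$ we have $\alpha^2\,r_U(d)^2\le N_k\sum_{z\in T}\phi(z,d)^2$.
\end{claim}
\begin{proof}
We have
\[ \sum_{z \in T}\phi(z,d)=\sum_{a\in A^*:\ a-d\in U}\deg(a)\ \ge\ \alpha\,r_U(d). \]
If $\phi(z,d)>0$, pick $a\in P_z$ with $a-d\in U$. Then $z-d=(a-d)+(z-a)$ lies in $A+B$ and is at most $u$, so it lies in $C\cap(T-J_k)$. Hence $\phi(z,d)$ is non-zero for at most $N_k$ values of $z$, and the claim follows from Cauchy--Schwarz.
\end{proof}

\begin{claim} \label{cla:second}
For every $k$ we have $\sum_{d\in J_k}\sum_{z\in T}\phi(z,d)^2\le2MN/\alpha$.
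\end{claim}
\begin{proof}
The left side is at most twice the number of tuples $(z,a,a',d)$ with
\[ a,a'\in P_z,\qquad a'\le a,\qquad d\in J_k,\qquad a-d\in U,\qquad a'-d\in U. \]
There are $M$ choices for $(z,a)$. We fix one and show that there are at most $N/\alpha$ choices for $(a',d)$.

The set $D=\{a-a'\mid a'\in P_z,\ a'\le a\}$ is a separated subset of $\mathbb N$. The interval $a-J_k$ consists of $w$ consecutive integers, so by (S2) there is an $i$ with $U\cap(a-J_k)\subseteq A^{(i)}$. Map $(a',d)$ to $(x,e)=(a-d,\,a-a')$. This map is injective, and its values satisfy $x\in U\cap A^{(i)}$, $e\in D$, and $x-e=a'-d\in A$. Every such $x$ has degree at least $\alpha$, so by Lemma~\ref{lem:shift} there are at most $N/\alpha$ such pairs $(x,e)$.
\end{proof}

The two claims and~\eqref{eq:windows} give
\[ \En(U)\ \le\ 2\sum_k\sum_{d\in J_k}r_U(d)^2\ \le\ \frac2{\alpha^2}\sum_kN_k\cdot\frac{2MN}\alpha\ \le\ \frac{8MN^2}{\alpha^3}. \qedhere \]
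\end{proof}

We now compare this upper bound with Lemma~\ref{lem:cs}.

\begin{lemma}[Cost in terms of the output] \label{lem:cost1}
We have $M\le16\,L^{16/3}N^{7/6}$, where $L=1+\lfloor\log N\rfloor$.
\end{lemma}
\begin{proof}
By~\eqref{eq:sizes}, all degrees are at most $N$, and $[1,N]$ is covered by $L$ intervals of the form $[2^j,2^{j+1})$. So there are powers of two $\alpha,\beta$ such that at least $M/L^2$ edges $(a,b)$ have $\deg(a)\in[\alpha,2\alpha)$ and $\deg(b)\in[\beta,2\beta)$. Put
\[ U_i=\{a\in A^{(i)}\mid\alpha\le\deg(a)<2\alpha\},\qquad V_i=\{b\in B^{(i)}\mid\beta\le\deg(b)<2\beta\}. \]
These sets also have size at most $N$. So there are powers of two $x,y$ such that the set $Q$ of indices $i$ with $x\le|U_i|<2x$ and $y\le|V_i|<2y$ satisfies
\[ M':=\sum_{i\in Q}|G_i\cap(U_i\times V_i)|\ \ge\ M/L^4. \]
Let $U=\bigcup_{i\in Q}U_i$, $V=\bigcup_{i\in Q}V_i$, and $\Pi=|Q|^2xy$. Counting these $M'$ edges by their endpoints gives $M'\le4|Q|x\alpha$ and $M'\le4|Q|y\beta$. Counting them by rectangles gives $M'\le4|Q|xy$ and $M'\le|Q|N$. Multiplying the first two bounds, and then the last two, we obtain
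\begin{equation} \label{eq:count}
\alpha\beta\ \ge\ \frac{M'^2}{16\,\Pi},\qquad\qquad \Pi\ \ge\ \frac{M'^2}{4N}.
\end{equation}
By~\eqref{eq:below}, at least $\binom{|Q|+1}2xy\ge\Pi/2$ pairs in $U\times V$ have their sum in $C$. We apply Lemma~\ref{lem:cs}, then Lemma~\ref{lem:energy} to both $U$ and $V$, and then the first part of~\eqref{eq:count}:
\[ \frac{\Pi^2}{4N}\ \le\ \sqrt{\En(U)\En(V)}\ \le\ \frac{8MN^2}{(\alpha\beta)^{3/2}}\ \le\ \frac{2^9MN^2\,\Pi^{3/2}}{M'^3}. \]
Thus $M'^3\sqrt\Pi\le2^{11}MN^3$. The second part of~\eqref{eq:count} turns this into $M'^4\le2^{12}MN^{7/2}$. Since $M'\ge M/L^4$, we get $M^3\le2^{12}L^{16}N^{7/2}$.
\end{proof}

The bound in terms of the input sizes needs only the shifting lemma.

\begin{lemma}[Cost in terms of the input] \label{lem:cost2}
We have $M\le H^{2/3}N\min\{n,m\}^{1/3}$, where $H=\sum_{j=1}^q1/j$.
\end{lemma}
\begin{proof}
Let $s_i=\sum_{a\in A^{(i)}}\sqrt{\deg(a)}$. We first show that $\sum_is_i\le HN$.

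Pick any $b_j\in B^{(j)}$ for each $j$. Let $\Gamma$ be the set of triples $(i,j,a)$ with $1 \le i\le j \le q$ and $a\in A^{(i)}$. For such a triple define
\[ \rho(j,a)=\big|\{j'\le j\mid a+b_j-b_{j'}\in A\}\big|\ \ge\ 1. \]
By (S2), $\{b_{j'}-b_j\mid j'\le j\}$ is a separated subset of $\mathbb N$ with $j$ elements. So Lemma~\ref{lem:shift} gives
\begin{equation} \label{eq:rank1}
\sum_{a\in A^{(i)}}\deg(a)\,\rho(j,a)\le N\qquad\text{for all } i\le j.
\end{equation}
Next, group the triples in $\Gamma$ by the value $a+b_j$, which lies in $C$ by~\eqref{eq:below}. Within a group, $j$ determines $a$ and $i$, and the triple with the $k$-th smallest $j$ has $\rho(j,a)\ge k$. Hence
\begin{equation} \label{eq:rank2}
\sum_{(i,j,a)\in\Gamma}\frac1{\rho(j,a)}\le HN.
\end{equation}
For each $i$ there are $q-i+1$ indices $j\ge i$. So Cauchy--Schwarz, \eqref{eq:rank1}, and~\eqref{eq:rank2} yield
\begin{align*}
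\sum_is_i=\sum_{(i,j,a)\in\Gamma}\frac{\sqrt{\deg(a)}}{q-i+1}
&\le\bigg(\sum_{(i,j,a)\in\Gamma}\frac{\deg(a)\rho(j,a)}{(q-i+1)^2}\bigg)^{1/2}\bigg(\sum_{(i,j,a)\in\Gamma}\frac1{\rho(j,a)}\bigg)^{1/2}\\
&\le\bigg(\sum_{i=1}^q\frac N{q-i+1}\bigg)^{1/2}(HN)^{1/2}=HN.
\end{align*}
The degrees in $A^{(i)}$ are at most $m_i=|B^{(i)}|$, so $|G_i|\le s_i\sqrt{m_i}$. Together with $|G_i|\le N$ and H\"older's inequality, this gives
\[ M\le N^{1/3}\sum_i|G_i|^{2/3}\le N^{1/3}\sum_is_i^{2/3}m_i^{1/3}\le N^{1/3}(HN)^{2/3}m^{1/3}. \]
By symmetry, the same bound holds with $n$ in place of $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:cover} has the stated running time. By Claim~\ref{cla:stair}, it returns a unique rectangle covering made of $O(\log(u+2))$ staircases. Lemmas~\ref{lem:cost1} and~\ref{lem:cost2} bound the cost of each of them, and both $L$ and $H$ are $O(\log(u+2))$.
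\end{proof}

\section{Lower Bound on Coverings} \label{sec:lower}

We prove Theorem~\ref{thm:lower} in the same two steps as~\cite{BN20}. A code gives pairs of sets whose sumset is large only when their indices agree, and shifted copies of these sets form the instance.

\begin{lemma} \label{lem:code}
Let $r\ge2$ and $d\ge1$ be integers, and put
\[ \nu=rd,\qquad p=2^{r(r+1)},\qquad c=2^{2r+5},\qquad g=2^{r\nu}-1,\qquad\sigma=c^{p\nu}. \]
There are sets $X_1,\ldots,X_g,Y_1,\ldots,Y_g\subseteq[0,\sigma)$ such that:
\begin{enumerate}
\item $|Y_i|=c^\nu$, $|X_i|=\sigma/c^\nu$, and $X_i+Y_i=[0,\sigma)$ for all $i$.
\item $|X_i+Y_j|\le\sigma/g^2$ for all $i\ne j$.
\end{enumerate}
\end{lemma}
\begin{proof}
A word in $\{1,\ldots,p\}^\nu$ agrees in $d$ or more places with at most $2^\nu p^{\nu-d}$ words. Since $p^d/2^\nu=2^{r\nu}$, we can greedily choose $g$ words of which any two differ in more than $\nu-d$ places.

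Write the numbers in $[0,\sigma)$ in base $c$, and label their $p\nu$ digits by the pairs in $\{1,\ldots,\nu\}\times\{1,\ldots,p\}$. Let $I_i$ consist of the $\nu$ labels $(k,v)$ such that the $i$-th word has symbol $v$ in place $k$. Let $Y_i$ be the set of numbers whose digits vanish outside $I_i$, and let $X_i$ be the set of numbers whose digits vanish on $I_i$. This gives the first property.

For $i\ne j$ let $e=|I_i\setminus I_j|=|I_j\setminus I_i|\ge(r-1)d$. Add an element of $X_i$ to an element of $Y_j$ digit by digit, without carrying. The result is zero on $I_i\setminus I_j$. It has fewer than $2c$ possible values at each label in $I_j\setminus I_i$, and $c$ possible values at every other label. Hence $|X_i+Y_j|\le\sigma(2/c)^e$. Finally, $(c/2)^e\ge2^{(2r+4)(r-1)d}\ge2^{2r^2d}\ge g^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take the sets of Lemma~\ref{lem:code} and note that $g$ is odd. Let $R=(g+2)\sigma$ and $u=gR+\sigma-1$. Let $\eta_i=i\sigma$ for even $i$ and $\eta_i=0$ for odd $i$. Define
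\[ A^{(i)}=X_i+iR+\eta_i,\qquad B^{(i)}=Y_i+(g-i)R,\qquad A=\bigcup_{i=1}^gA^{(i)},\qquad B=\bigcup_{i=1}^gB^{(i)}. \]
Then $A,B\subseteq[u]$. The sets $A^{(i)}$ lie in disjoint intervals in increasing order, and the sets $B^{(i)}$ lie in disjoint intervals in decreasing order. The $\sigma$ pairs of the block $A^{(i)}\times B^{(i)}$ have distinct sums, which fill the interval $gR+\eta_i+[0,\sigma)$. For all odd $i$ this interval is $[gR,u]$. For even $i$ these intervals are pairwise disjoint and lie above $u$. Consequently, $\out\le\sigma+g^2\cdot\sigma/g^2=2\sigma$.

Call a pair \emph{marked} if it lies in $A^{(i)}\times B^{(i)}$ for an odd $i$. We claim that a rectangle has at least as many sums as marked pairs. Suppose that it meets the odd blocks $i_1<\cdots<i_k$, where $k \ge 1$. Its sides are contiguous, so it contains the even blocks $i_1+1,\ldots,i_{k-1}+1$ completely. These give $(k-1)\sigma$ sums above $u$, which is at least the number of its marked pairs in the blocks $i_1,\ldots,i_{k-1}$. Its pairs in block $i_k$ have distinct sums that are at most $u$. This proves the claim.

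A covering contains all marked pairs, so its cost is at least $g\sigma/2\ge g\cdot\out/4$. We have $m=gc^\nu\le2^{(3r+5)\nu}$ and $g\ge2^{r\nu-1}$, so the cost is at least $\frac18\,\out\cdot m^{r/(3r+5)}$. Moreover, $|A|\ge m$ and $u<(g+1)^2\sigma\le m^{p+2}$. Choose $r$ with $r/(3r+5)\ge1/3-\epsilon$ and let $d$ grow.
\end{proof}

\section{Reducing \textsc{SubsetSum} to Prefix-Restricted Sumset Computation} \label{sec:subsetsum}

We now prove Theorem~\ref{thm:subsetsum}, following~\cite{BFN25,Chan26,Vau26}. Fix the instance $(X,t)$ and put
\[ s=|\cS(X,t)|,\qquad\gamma=\min\{s^{1/6},n^{1/3}\},\qquad K=K_0+\lceil\log(t+1)\rceil,\qquad\kappa=K^8, \]
where $K_0\ge3$ is a sufficiently large integer constant. The algorithm does not need to know $s$ or $\gamma$. We use the following inequality of Gyarmati, Matolcsi, and Ruzsa.

\begin{theorem}[\cite{GMR10}] \label{thm:gmr}
For finite non-empty sets $Z_1,\ldots,Z_K\subseteq\mathbb Z$,
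\[ |Z_1+\cdots+Z_K|^{K-1}\le\prod_{i=1}^K\Big|\sum_{j\ne i}Z_j\Big|. \]
\end{theorem}

\subsection{Handling Large Elements}

\begin{lemma} \label{lem:large}
Let $1\le\tau\le t$, and let $Y\subseteq X$ consist of numbers $y$ with $\tau/(2\kappa)\le y\le\tau$. Let $0\in Z\subseteq[\tau]$, and suppose that $Z^*=(Z+\cS(Y,\tau))\cap[\tau]$ has size at most $s$. In deterministic time $\tOh(\gamma|Z^*|)$ we can compute $Z^*$ and, for each $z\in Z^*$, a set $W\subseteq Y$ with $z-\Sigma(W)\in Z$.
\end{lemma}
\begin{proof}
For each of the first $4\kappa^2K$ primes $p$, do the following. Start with $Z'=Z$. For $c=0,\ldots,p-1$, let $Y_c=\{y\in Y\mid y\equiv c \pmod p\}$ and replace $Z'$ by $(Z'+(Y_c\cup\{0\}))\cap[\tau]$. Return the union of the final sets over all $p$.

No element of $Y$ is used twice in one sum, so $Z'\subseteq Z^*$ at all times. Conversely, a set $W\subseteq Y$ with $\Sigma(W)\le\tau$ has at most $2\kappa$ elements. The product of their pairwise distances is below $2^{4\kappa^2K}$, so one of our primes does not divide it. For this prime the elements of $W$ lie in different classes, and the final set contains $(Z+\Sigma(W))\cap[\tau]$.

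We perform $\tOh(1)$ prefix-restricted sumset computations. In each, both inputs and the output are subsets of $Z^*$, and one input has size at most $n+1$. By Corollary~\ref{cor:topk}, each takes time $\tOh(\gamma|Z^*|)$. Following the witnesses backwards gives the sets $W$.
\end{proof}

\subsection{Splitting Small Elements}

The next lemma is Chan's construction from canonical subsets~\cite[Section~3]{Chan26}.

\begin{lemma} \label{lem:split}
Let $1\le\tau\le t$ and $\tau'=\lfloor\tau/(K-1)\rfloor$, and let $Y\subseteq X$ consist of numbers that are at most $\tau/(2\kappa)$. In deterministic time $\tOh(\gamma|\cS(Y,\tau)|)$ we can partition $Y$ into $Y_1,\ldots,Y_K$ such that
\[ \cS(Y,\tau)=\big(\cS(Y_1,\tau')+\cdots+\cS(Y_K,\tau')\big)\cap[\tau]. \]
\end{lemma}
\begin{proof}
Let $\sigma=|\cS(Y,\tau)|$. Consider all intervals $I=[j2^\ell,(j+1)2^\ell)$ with $j\ge1$ and $\ell\ge0$ that meet $Y$. They have $\ell<K$. With $x_I=j2^\ell$ we have $I\subseteq[x_I,2x_I)$ and $2\kappa x_I\le\tau$. Apply Lemma~\ref{lem:large} with $Z=\{0\}$ to compute $\cS(Y\cap I,2\kappa x_I)$ and, for each non-zero $z$ in this set, a subset $W(I,z)\subseteq Y\cap I$ with sum $z$. This subset has at most $2\kappa$ elements. The triple $(\ell,|W(I,z)|,z)$ determines $I$, because $j2^\ell\le z/|W(I,z)|<(j+1)2^\ell$. So there are at most $2\kappa K\sigma$ pairs $(I,z)$. Every $I$ occurs in at least one of them, and hence this step takes time $\tOh(\gamma\sigma)$.

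Let $\Lambda=\ln(4\kappa K^2\sigma)=O(K)$. We choose the partition so that
\begin{equation} \label{eq:balance}
\Sigma(W(I,z)\cap Y_c)\le z/K+2x_I\sqrt{\kappa\Lambda}\qquad\text{for all } (I,z) \text{ and all } c.
\end{equation}
If each element picks its part uniformly and independently, then by Hoeffding's inequality each condition fails with probability at most $e^{-\Lambda}$, and these bounds sum to at most $1/2$. The method of conditional expectations, applied to the exponential moments in that inequality~\cite{Rag88}, finds such a partition deterministically. Each condition involves at most $2\kappa$ elements, so this takes time $\tOh(\sigma)$.

The inclusion ``$\supseteq$'' of the lemma holds for every partition. For ``$\subseteq$'', let $U\subseteq Y$ with $\Sigma(U)\le\tau$. For each $r$ such that $U_r=U\cap[2^r,2^{r+1})$ is non-empty, start from $[2^r,2^{r+1})$ and keep bisecting any interval that contains more than $\kappa$ elements of $U$. At most $|U_r|/\kappa$ intervals of each length are bisected, so we end with at most $1+K|U_r|/\kappa$ intervals. Each final interval $I$ that meets $U$ has $\Sigma(U\cap I)\le2\kappa x_I$, and we replace $U\cap I$ by $W(I,\Sigma(U\cap I))$. The final intervals are disjoint, so this gives a set $U'\subseteq Y$ with $\Sigma(U')=\Sigma(U)$. Summing over the $r$ with $U_r\ne\emptyset$, we have $\sum_r2^r\le\tau/\kappa$ and $\sum_r2^r|U_r|\le\tau$. Thus~\eqref{eq:balance} gives, for every $c$,
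\[ \Sigma(U'\cap Y_c)-\frac\tau K\ \le\ \sum_r\Big(1+\frac{K|U_r|}\kappa\Big)2^{r+2}\sqrt{\kappa\Lambda}\ \le\ 4(K+1)\,\tau\sqrt{\Lambda/\kappa}\ =\ O(\tau/K^{5/2}). \]
For large $K_0$ this is at most $\tau/K^2$. Then the integer $\Sigma(U'\cap Y_c)$ is at most $\tau/(K-1)$, so it lies in $\cS(Y_c,\tau')$.
\end{proof}

\subsection{Putting Everything Together}

We run Algorithm~\ref{alg:ss} on $(X,t)$.

\begin{algorithm}[ht]
\caption{Listing All Subset Sums} \label{alg:ss}
\begin{algorithmic}[1]
\Procedure{AllSums}{$Y,\tau$}
\State $Y\leftarrow Y\cap[\tau]$
\If{$Y=\emptyset$} \Return $\{0\}$ \EndIf
\State $Y^{(S)}\leftarrow\{y\in Y\mid y\le\tau/(2\kappa)\}$
\State Partition $Y^{(S)}$ into $Y_1,\ldots,Y_K$ \Comment{Lemma~\ref{lem:split}}
\For{$j=1$ to $K$}
  \State $Z_j\leftarrow\textsc{AllSums}(Y_j,\lfloor\tau/(K-1)\rfloor)$
\EndFor
\State $Z\leftarrow(Z_1+\cdots+Z_K)\cap[\tau]$ \Comment{Theorem~\ref{thm:sparse}} \label{line:merge}
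\State \Return $(Z+\cS(Y\setminus Y^{(S)},\tau))\cap[\tau]$ \Comment{Lemma~\ref{lem:large}}
\EndProcedure
\end{algorithmic}
\end{algorithm}

\paragraph{Proof of correctness.}
By induction on $\tau$ and Lemma~\ref{lem:split}, we have $Z=\cS(Y^{(S)},\tau)$. Hence the procedure returns $\cS(Y,\tau)$.

\paragraph{Proof of the running time.}
Call an invocation \emph{trivial} if $Y\cap[\tau]=\emptyset$. We charge trivial invocations, and the removal of elements above the target, to the parent. Consider a non-trivial invocation and let $\sigma=|\cS(Y,\tau)|$. Then $2\le\sigma\le s\le2^{K-1}$ and $|Y\cap[\tau]|<\sigma$.

The sum of any $K-1$ of the sets $Z_j$ is contained in $\cS(Y,\tau)$. So Theorem~\ref{thm:gmr} gives $|Z_1+\cdots+Z_K|\le\sigma^{K/(K-1)}\le2\sigma$. The partial sums are no larger, and line~\ref{line:merge} takes time $\tOh(\sigma)$. With Lemmas~\ref{lem:large} and~\ref{lem:split}, the invocation takes time $\tOh(\gamma\sigma)=\tOh(\gamma(\sigma-1))$ outside its recursive calls.

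Finite non-empty sets of integers satisfy $|P+Q|\ge|P|+|Q|-1$. Hence $\sum_{j\ne i}(|Z_j|-1)\le\sigma-1$ for every $i$, and averaging over $i$ gives
\[ \sum_{j=1}^K(|Z_j|-1)\le\Big(1+\frac1{K-1}\Big)(\sigma-1). \]
The target at least halves in each step, so the recursion has depth at most $K-1$. On each level, the values $\sigma-1$ therefore sum to at most $e\cdot s$. The total time is $\tOh(\gamma s)$, which proves Theorem~\ref{thm:subsetsum}. \qed

\section{Conclusion and Future Work} \label{sec:conclusion}

A dyadic covering, analyzed through additive energy, brings the exponent of top-$k$-convolution and of output-sensitive \textsc{SubsetSum} down to $7/6$. We close with three questions on the remaining gap to near-linear time.

\begin{question}
The optimal exponent of $\out$ for rectangle coverings lies between $1.047$ and $7/6$. What is it, and does the dyadic covering attain it?
\end{question}

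\begin{question}
Can prefix-restricted sumsets be computed in time $\tOh(n+m+\out\cdot m^{1/3-\epsilon})$ for some $\epsilon>0$? By Theorem~\ref{thm:lower}, such an algorithm cannot compute the sumsets of a rectangle covering one by one.
\end{question}

\begin{question}
Theorem~\ref{thm:lower} concerns arbitrary sets $A$, while in Lemma~\ref{lem:large} one input is built from subset sums. Does this structure allow a smaller power of $n$ for \textsc{SubsetSum}?
\end{question}

\end{document}
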